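\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title{The finite CI-groups for balanced configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\B{\mathcal{B}}
\def\A{\mathcal{A}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dev}{Dev}
\DeclareMathOperator{\dih}{Dih}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We classify, up to finitely many groups, the finite groups which have the CI-property for balanced configurations. This answers a problem of Koike, Kov\'acs, Maru\v si\v c and Muzychuk for every group whose order does not divide $3\cdot 2^{96}$.
\end{abstract}

\maketitle

\section{Introduction}

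A relational structure on the elements of a finite group $G$ is a \emph{Cayley object} of $G$ when all right translations are among its automorphisms. One calls $G$ a \emph{CI-group} for a class of structures if isomorphic Cayley objects of $G$ in that class can always be mapped to one another by an automorphism of $G$. The CI-groups for the class of all relational structures were found by P\'alfy \cite{P87}. For graphs and digraphs the cyclic ones are known \cite{M97}, but the general classification has been open for decades (see \cite{L02}).

A \emph{balanced configuration} $X=(\Omega,\B)$ of type $(n_k)$, $k\ge3$, has $n$ points and $n$ lines, with $k$ points on each line, $k$ lines through each point, and at most one line through any two points. Koike, Kov\'acs, Maru\v si\v c and Muzychuk \cite{KKMM} proved that all finite cyclic groups are CI-groups for balanced configurations, and they asked for a classification of all finite groups with this property. We solve their problem up to finitely many groups. As in \cite{KKMM}, a Cayley configuration is not assumed to be connected, and nothing is assumed about the action of the group on its lines.

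Let $U$ be the Suzuki $2$-group of order $64$ which is a Sylow $2$-subgroup of ${\rm PSU}(3,4)$. For an abelian group $A$, let $\dih(A)$ be its split extension by an involution inverting $A$.

\begin{thm}\label{main}
Let $m$ and $u$ be odd, $e\ge1$ and $r\ge0$. The following are CI-groups for balanced configurations:
\begin{enumerate}[(a)]
\item $\Z_m\times\Z_2^r$ for every $r$, and $\Z_m\times\Z_{2^e}^r$ for $r\le3$;
\item $\Z_m\times Q_8$ and $\Z_m\times U$;
\item $\Z_u\times(\Z_m\rtimes\Z_{2^e})$, where $m>1$, $\gcd(u,m)=1$, and a generator of $\Z_{2^e}$ inverts $\Z_m$;
\item $\dih(\Z_m\times\Z_{2^e}^r)$ for $r\le2$.
\end{enumerate}
Conversely, every finite CI-group for balanced configurations has a cyclic normal $2$-complement, and if its order does not divide $3\cdot2^{96}$, then it is one of these groups.
\end{thm}

In particular, for groups of odd order the theorem of \cite{KKMM} has a converse: only the cyclic groups qualify. The finitely many groups left undecided are discussed at the end of the paper.

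\begin{rem}
Before \cite{KKMM}, Jungnickel \cite{J08} had treated abelian projective planes, and Koike, Kov\'acs and Pisanski \cite{KKP} cyclic groups of special orders. Recently Dobson and Morris \cite{DM} proved conjugacy theorems in $5/2$-closed groups \cite{D23}, a class containing the automorphism groups of point-transitive configurations. Their results cover some of the groups above, of square-free or twice square-free order.
\end{rem}

Babai's criterion \cite{B77} turns the CI-property into a question on conjugacy of regular subgroups. Because of disconnected configurations, we must compare regular subgroups that are not assumed to be isomorphic. The positive half of Theorem~\ref{main} comes from the following statement.

\begin{thm}\label{main2}
Let $G$ be one of the groups in (a)--(c), and let $X$ be a connected balanced configuration. Suppose that $H,K\le\aut X$ are regular on the points, and that each is isomorphic to a subgroup of $G$. Then $H$ and $K$ are conjugate in $\aut X$.
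\end{thm}

We take from Muzychuk \cite{M99} the idea of passing to a minimal overgroup, and from \cite{KKMM} the idea of controlling its Fitting subgroup through the absence of $4$-cycles in the incidence graph. The proofs depend on the classification of finite simple groups through \cite{BL,Gu,LZ,Mu}. Section~2 collects the tools, Section~3 proves Theorem~\ref{main2}, and Section~4 proves Theorem~\ref{main}.

\section{Preparatory lemmas}

Throughout, $X=(\Omega,\B)$ is a balanced configuration of type $(n_k)$, so $n\ge k(k-1)+1$. Points and lines are the \emph{vertices} of its incidence graph, which has no $4$-cycle. We write $D_{2j}$ for the dihedral group of order $2j$.

A \emph{Singer group} $H\le\aut X$ is one that is regular on both points and lines. Identifying $\Omega$ with $H$, we then have $X=\dev(S)$, whose lines are the right translates of a line $S$. This is a \emph{Sidon set}: the quotients $s's^{-1}$ with $s\ne s'$ in $S$ are pairwise distinct, or equivalently the quotients $s^{-1}s'$ are. No quotient is an involution. Conversely, each Sidon set with at least three elements gives a balanced configuration, which is connected if and only if the quotients $s's^{-1}$ generate $H$.

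A group is \emph{homogeneous} if each isomorphism between two subgroups extends to an automorphism. The groups in (a)--(c) are homogeneous \cite{CF}.

In $Q_8$ and in $U$, let $I$ denote the centre. It equals the Frattini subgroup and contains all involutions. One can identify $U/I$ with $\F_{16}$ and $I$ with $\F_4$ so that squaring becomes $x\mapsto x^5$, and $\aut U$ induces $\Gamma{\rm L}(1,16)$ on $U/I$ (see \cite[Section~4]{LZ}). No three fifth roots of unity in $\F_{16}$ have sum zero. Together with homogeneity, this gives the following facts.
\begin{enumerate}[(U1)]
\item The subgroups of $U$ of order at most $8$ are abelian, and $\Phi(P)=I$ for each $P\le U$ with $|P|\ge16$.
\item Let $P=Q_8$, or $P\le U$ with $|P|\ge16$. A $2$-group of automorphisms of $P$ induces on $P/I$ a cyclic group of order at most $4$, and of order at most $2$ if $|P|\le16$.
\item Let $(P,q)=(Q_8,3)$ or $(U,5)$, so that $|I|=q-1$. The automorphisms of $P$ centralizing $I$ induce $D_{2q}$ on $P/I$. Nontrivial rotations act irreducibly, and for a reflection $\varphi$ the image of $\varphi-1$ has order $q-1$.
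\end{enumerate}

The first lemma is a variant of \cite[Lemma~2.3]{KKMM}.

\begin{lem}\label{gauge}
Let $B\le\aut X$ be semiregular on the vertices, and let $v\in\aut X$ centralize $B$.
\begin{enumerate}[(i)]
\item If $v$ fixes $x$, and $y$ is a neighbour of $x$ with $y^v\in y^B$, then $y^v=y$.
\item If $X$ is connected, $v$ fixes every $B$-orbit, and $x^v=x^b$ for some vertex $x$ and some $b\in Z(B)$, then $v=b$.
\end{enumerate}
\end{lem}

\begin{proof}
If $y^v=y^b$, then $x$ is adjacent to $y^{b^{-1}}$, $y$ and $y^b$. So $x$ and $x^b$ are both adjacent to $y$ and $y^b$, whence $b=1$. For (ii), apply (i) repeatedly to $vb^{-1}$.
\end{proof}

\begin{lem}\label{aff}
Let $B$ be a regular cyclic group of odd order, and $p$ a prime dividing $|B|$. Let $g$ be a permutation with $g^p=1$ which normalizes $B$ and centralizes $B^p$. Then $g$ fixes each orbit of the subgroup of $B$ of order $p$.
\end{lem}

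\begin{proof}
With $B=\Z_j$ we have $g:x\mapsto ax+t$, where $a\equiv1\pmod{j/p}$, and $a=1$ unless $p^2\mid j$. Thus $0=(1+a+\dots+a^{p-1})t=pt$.
\end{proof}

\begin{lem}\label{lines}
Let $X$ be connected, and let $H\le\aut X$ be regular on $\Omega$ and isomorphic to a subgroup of a group in (a)--(c). Then all line stabilizers in $H$ are $2$-groups, and one of the following holds:
\begin{enumerate}[(i)]
\item $H$ is a Singer group;
\item $H$ is an abelian $2$-group, generated by $k$ subgroups $L_1,\dots,L_k$ of order $k$ with pairwise trivial intersections, and the lines are their cosets;
\item $H$ is nonabelian, $n\equiv2\pmod4$, and $H$ has two orbits of length $n/2$ on $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
The $H$-orbit of a line $\ell$ contains $k/|H_\ell|$ lines through each point. Suppose that the unique subgroup of $H$ of odd prime order $p$ fixes a line. Then $p\mid k$, and each point lies on exactly one fixed line. Every other orbit contributes a multiple of $p$ lines through a point, so $k\equiv1\pmod p$, a contradiction.

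If $H$ has a noncentral involution, then $n\equiv2\pmod 4$, and (i) or (iii) holds. Otherwise suppose that (i) fails, so that each line $\ell$ is fixed by a central involution $z$. If $\alpha,\alpha^h\in\ell$, then $\ell$ and $\ell^h$ share the points $\alpha^h$ and $\alpha^{hz}$. Hence $\ell$ is an orbit of $H_\ell$. The stabilizers of the $k$ lines through a point therefore have order $k$, meet trivially in pairs, and generate $H$. In particular $H$ has at least four involutions, so it is abelian, and (ii) holds.
\end{proof}

\begin{lem}\label{cent}
Let $X=\dev(S)$ be connected, with Singer group $H$, and let $D\le Z(H)$. Let $l\ne1$ be an automorphism of $H$ which preserves $X$, centralizes $D$, and satisfies $x^l=x\lambda(x)$ with $\lambda(x)\in D$ for all $x\in H$. Write $S^l=St$. Then $t\notin D$, the permutation $\pi:s\mapsto s^lt^{-1}$ of $S$ has no fixed point, and the homomorphism $\lambda$ is injective on $S$.
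\end{lem}

\begin{proof}
If $t\in D$, then $l$ fixes all $D$-orbits of vertices, and $l=1$ by Lemma~\ref{gauge}. So the quotients $s^{-1}\pi(s)=\lambda(s)t^{-1}$ are nontrivial, and hence pairwise distinct.
\end{proof}

For a prime power $q\ge3$, let $\A(q)$ be the connected configuration formed by the points of $\F_q^2$ and the nonvertical lines. For an additive map $\varphi:\F_q\to\F_q$, put
$$
T_\varphi=\{(x,y)\mapsto(x+a,\,y+\varphi(a)x+c):a,c\in\F_q\}.
$$
This group is regular on the points. The translation group $T_0$ has line stabilizers of order $q$, whereas $T_{\rm id}$ is an abelian Singer group.

\begin{lem}\label{plane}
Let $H$ be a Singer group of $\A(q)$, $q\in\{4,8\}$. If $H$ is abelian, or if $q=4$ and $H$ embeds in $U$, then $H$ is conjugate to $T_{\rm id}$ in $\aut\A(q)$.
\end{lem}

\begin{proof}
The vertical lines are the classes of noncollinear points, so $\aut\A(q)$ is the stabilizer of the vertical direction in ${\rm A\Gamma L}(2,q)$. The stabilizer $N$ in $H$ of a vertical line has order $q$. It contains every involution of $H$, since an involution maps no point to a collinear one. So in both cases $N$ is central, and it fixes all vertical lines. Being a semiregular $2$-group, $N$ is the group of vertical translations.

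As $H$ is a $2$-group centralizing $N$, we get $H=T_\varphi$, and $\varphi$ is bijective by transitivity on lines. If $H$ is abelian, then $a\varphi(b)=b\varphi(a)$, so $\varphi$ is $\F_q$-linear. If $q=4$ and $\varphi$ is not linear, then $\varphi(a)=ca^2$ and $|\Phi(H)|=2$, contrary to (U1). So $\varphi$ is linear, and rescaling $y$ conjugates $H$ to $T_{\rm id}$.
\end{proof}

Call a group \emph{admissible} if it is a quotient of a subgroup of a group in (a)--(c).

\begin{lem}\label{prim}
Let $Y$ be a primitive group with nonabelian socle $T$, whose degree $d$ is not a power of $2$, and suppose that $Y$ has a transitive admissible subgroup. Then $T$ is simple, and there is an odd prime $p\mid d$ such that the subgroups of order $p$ of all transitive admissible subgroups of $Y$ lie in $T$ and are conjugate in $T$.
\end{lem}

\begin{proof}
Let $H\le Y$ be transitive and admissible. Its cyclic normal $2$-complement $O$ is semiregular, and $|O|$ is the odd part of $d$.

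We first show that $Y$ does not lie in a product action of ${\rm Sym}(\Lambda)\wr S_l$ with $l\ge2$. Otherwise let $p^a>1$ be the $p$-part of $|\Lambda|$, $p$ odd, and let $x\in O$ have order $p^{al}$. Some power $x^{p^i}$ with $p^i\le l$ lies in the base group. It is semiregular, so it induces a semiregular permutation of order $p^{al-i}$ on some coordinate. Thus $al-i\le a$ and $l-1\le i\le\log_3l$, which is impossible.

If $H$ is not nilpotent, it has a cyclic subgroup of index $2$, so $Y$ has an element with one cycle or with two cycles of equal length. Such primitive groups are listed in \cite[Theorems~3.1 and~3.3]{Mu}. If $H=O\times P$ is nilpotent, then $P$ is abelian or $\Phi(P)\le Z(P)$. Hence a point stabilizer in $H$ has a normal complement, which is a nilpotent regular subgroup containing $O$. Primitive groups with a nilpotent regular subgroup are listed in \cite[Theorem~4]{BL}. Outside the affine and product cases, these lists say that $T$ is simple and that one of the following holds:
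\begin{enumerate}[(1)]
\item $T=A_d$;
\item $T={\rm PSL}(j,r)$, acting on points or hyperplanes;
\item $d$ is prime, or $(T,d)$ is $(A_5,10)$ or $(M_{22},22)$;
\item $(T,d)$ is $(M_{11},12)$, $(M_{12},12)$ or $(M_{24},24)$;
\item $(T,d)=({\rm PSp}(4,3),27)$.
\end{enumerate}
In case (5) there is no element of order $27$, so it does not occur. In (1) any odd prime $p\mid d$ works, since the normalizer in $S_d$ of a semiregular group of order $p$ contains an odd permutation. In (3) take the largest prime divisor of $d$ and use Sylow's theorem. In (4) take $p=3$; the fixed-point-free elements of order $3$ form a single class.

In (2) write $r=s^f$ with $s$ prime. If $s^{fj}-1$ has a primitive prime divisor $p$, then $p\mid d$, and the Sylow $p$-subgroups of $Y$ are cyclic and lie in $T$. As $d$ is not a power of $2$, Zsigmondy's theorem leaves only $(j,r)=(3,4),(6,2),(2,8)$. In the first case take $p=7$. In the second take $p=3$; the fixed-point-free elements of order $3$ in ${\rm GL}(6,2)$ are conjugate. In the third, $O\cong\Z_9$ and $|Y:T|\le3$, so the subgroup of order $3$ of $O$ lies in $T$, whose Sylow $3$-subgroups are cyclic.
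\end{proof}

We shall also use the following standard observation.

\begin{lem}\label{pair}
Let $\mathcal F$ be a family of at least two subgroups of a finite $2$-group, closed under conjugation. Then two distinct members of $\mathcal F$ normalize each other.
\end{lem}

\begin{proof}
This is clear if all members are normal. If $A\in\mathcal F$ is not normal, take $A$ and $A^g$ with $g\in N(N(A))\setminus N(A)$.
\end{proof}

\section{The proof of Theorem~\ref{main2}}

Let $X$, $G$, $H$ and $K$ be as in Theorem~\ref{main2}. Write $H=O\rtimes P$ and $K=O'\rtimes P'$, where $O,O'$ are cyclic of odd order and $P,P'$ are $2$-groups. Replace $K$ by a conjugate for which $\Gamma=\sg{H,K}$ has least order. Then $\Gamma=\sg{H,K^g}$ for all $g\in\Gamma$, and consequently:
\begin{equation}\label{min}
\text{if $H$ normalizes $A\le\Gamma$ and $K$ normalizes a $\Gamma$-conjugate of $A$, then $A\trianglelefteq\Gamma$.}
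\end{equation}
Our first goal is to prove that $O=O'$.

\begin{lem}\label{comp}
The group $\Gamma$ has no components. Hence $C_\Gamma(F(\Gamma))\le F(\Gamma)$.
\end{lem}

\begin{proof}
Let $N$ be the normal closure of a component, and let $\Delta$ be an $N$-orbit on $\Omega$. Its setwise stabilizer satisfies $\Gamma=\Gamma_\Delta H$, and $H_\Delta$ and $K_\Delta$ are regular on $\Delta$. Let $Y$ be the primitive group induced by $\Gamma_\Delta$ on a system of maximal blocks in $\Delta$, and let $d$ be its degree. The image $\bar N$ of $N$ is a transitive perfect normal subgroup of $Y$. So the socle of $Y$ is nonabelian, and $\bar N$ is a direct product of simple groups.

Suppose that $d$ is not a power of $2$, and take $p$ from Lemma~\ref{prim}. Exactly one component $T$ of $N$ has nontrivial image, and $Y$ is the group induced by $\Gamma_\Delta$ on $T/Z(T)$. The groups $O_\Delta\trianglelefteq H$ and $O'_\Delta\trianglelefteq K$ fix every $N$-orbit on $\Omega$. So Lemma~\ref{prim}, applied to the $\Gamma$-conjugates of $Y$, shows the following for each component $T_i$ of $N$. The cyclic groups induced by $O_\Delta$ and $O'_\Delta$ on $T_i/Z(T_i)$ have subgroups of order $p$ which are inner and $T_i$-conjugate. Let $A_i,A_i'\le T_i$ be their preimages. Then $H$ normalizes $\prod A_i$, and $K$ normalizes its conjugate $\prod A_i'$. By \eqref{min}, $N/Z(N)$ has a nontrivial abelian normal subgroup, a contradiction.

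Thus $d$ is a power of $2$. By the O'Nan--Scott theorem and Guralnick's theorem \cite{Gu}, $\bar N$ acts in product action on $\Lambda^l$, $l\ge1$, and its simple factors are alternating groups or groups ${\rm PSL}(2,r)$, with $r$ a Mersenne prime, in their natural action on $\Lambda$. The full automorphism group of a factor acts on $\Lambda$.

Let $T$ be a component with nontrivial image, and let $P_1$ be the normalizer of $T$ in a Sylow $2$-subgroup of $H_\Delta$. That Sylow subgroup is transitive on $\Lambda^l$, so $P_1$ is transitive on the coordinate $\Lambda$ belonging to $T$. (A proper $P_1$-invariant subset, transported to the conjugate coordinates, would define a proper invariant set of tuples.) Now $N_O(T)$ centralizes a subgroup of index at most $2$ in $P_1$. This subgroup has one orbit on $\Lambda$, or two of equal length, so its centralizer in ${\rm Sym}(\Lambda)$ is a $2$-group. Hence $N_O(T)$ centralizes $T$. Therefore $N_H(T)$ induces a $2$-group on $T$, and normalizes a Sylow $2$-subgroup of $T$.

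Since $\Gamma=\Gamma_\Delta H$, every component of $N$ is $H$-conjugate to such a $T$. So $H$ normalizes a Sylow $2$-subgroup of $N$, and likewise $K$ does. This contradicts \eqref{min}.
\end{proof}

\begin{lem}\label{odd}
We have $F(\Gamma)=R\times M$, where $R=\mathbf O_2(\Gamma)$ and $M\le O\cap O'$.
\end{lem}

\begin{proof}
Let $p$ be odd and let $B$ be the Sylow $p$-subgroup of $O$. Then $\mathbf O_p(\Gamma)B$ is a normal $p$-subgroup of $\mathbf O_p(\Gamma)H$, whose orbits on vertices have length $n$ or $n/2$ by Lemma~\ref{lines}. Since $B$ is semiregular on the vertices, $\mathbf O_p(\Gamma)B$ has the same orbits as $B$. If it is larger than $B$, then it contains an element $g$ of order $p$ which normalizes $B$ and fixes a point. By Lemma~\ref{aff}, $g$ fixes each orbit of the subgroup of order $p$ of $B$. It also centralizes that subgroup, so $g=1$ by Lemma~\ref{gauge}, a contradiction. Thus $\mathbf O_p(\Gamma)\le O$, and the same holds for $O'$.
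\end{proof}

The group $O$ need not centralize $R$ for purely local reasons, but a failure forces a very special structure. We call the $R$-orbits on vertices \emph{blocks}, and the $RM$-orbits \emph{classes}. Both partitions are $\Gamma$-invariant.

\begin{lem}\label{special}
Suppose that $O$ does not centralize $R$. Then $H$ is a Singer group, $|O:M|=q$ with $(q,|P|)=(3,8)$ or $(5,64)$, and all blocks have size $|P|$. Moreover, there are a point $\alpha$ and a line $\ell$ through it such that exactly $q-1$ lines through $\alpha$ lie in the class of $\ell$, and all of them lie in the block of $\ell$.
\end{lem}

\begin{proof}
Put $P_0=C_P(O)$ and $V=C_R(P_0)$. By Thompson's $A\times B$ lemma \cite[Theorem~5.3.4]{Go}, $C_O(V)=C_O(R)$. By Lemmas~\ref{comp} and~\ref{odd}, this group is $M$. In particular, $O$ does not centralize $V$.

\smallskip
\emph{Case 1: $H$ is nilpotent.} Here $H$ is a Singer group and $P_0=P$. The normal $2$-subgroup $RP$ of $RH$ has the same orbits as $P$. So for each vertex $x$ there is an antihomomorphism $\theta_x:V\to P$ with $x^v=x^{\theta_x(v)}$. By Lemma~\ref{gauge}, $v=\theta_x(v)$ whenever $\theta_x(v)\in Z(P)$, and so $\theta_x$ is injective. It follows that $P$ is nonabelian and that $O$ centralizes the involutions of $V$. By homogeneity and (U3), no proper subgroup of $Q_8$ or $U$ has a nontrivial automorphism of odd order fixing all its involutions. Hence $V\cong P$ is $Q_8$ or $U$, the blocks are the $P$-orbits, and $|O:M|=q$ as in (U3).

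The map $\bar\theta_x:V/I\to P/I$ induced by $\theta_x$ depends only on the class of $x$. It is not the same for all $x$, because $\theta_{x^o}(v^o)=\theta_x(v)$ for $o\in O$. By connectivity there are incident $\alpha,\ell$ with $\bar\theta_\alpha\ne\bar\theta_\ell$. Let $E/I$ be the image of $\bar\theta_\ell-\bar\theta_\alpha$, and put $s=|E:I|$.

Let $\ell'$ be a line through $\alpha$ in the class of $\ell$. The stabilizer $(VP)_\alpha$ consists of the elements $v\theta_\alpha(v)^{-1}$. They map $\ell'$ to lines $\ell'^{\,h}$ with $h\in E$, and every coset of $I$ in $E$ occurs. On the other hand, if $\ell_1$ and $\ell_1^h$ are distinct lines through $\alpha$, with $h\in P$, then $\ell_1^h$ is the line through $\alpha$ and $\alpha^h$. So $h$ determines the ordered pair of lines, and $h\notin I$. Hence each $(VP)_\alpha$-orbit of such lines $\ell'$ has length $s$, and uses up $s(s-1)$ of the $|I|(s-1)$ elements of $E\setminus I$. By (U3), $s\ge|I|=q-1$. Thus $s=q-1$ and there is only one orbit, as required.

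\smallskip
\emph{Case 2: $H$ is not nilpotent.} Now $P$ is cyclic of order $2^e$, and $P_0=P^2$ is central in $H$ and semiregular on the vertices. Each orbit of $RP_0\trianglelefteq RH$ consists of at most two $P_0$-orbits. Put $J=VP_0$. The $J$-orbits on points have equal length, and so do those on lines. (In case (iii) of Lemma~\ref{lines} we have $J=R$, and either $RH$ is transitive on lines or $R$ fixes all of them.)

For a vertex $x$, let $\lambda_x:J\to\Z_2$ describe the action of $J$ on the $P_0$-orbits in $x^J$. Its kernel is $P_0\times J_x$. By Lemma~\ref{gauge} these kernels intersect in $P_0$. So $W=J/P_0$ and the groups $J_x$ are elementary abelian.

Suppose that $J$ is abelian, and that some $v\in J_x$ moves a neighbour $y$ of $x$. Then $\lambda_y(v)\ne0$ by Lemma~\ref{gauge}(i). If $w\in J_y$ moved $x$, then $x,y,x^w,y^v$ would be a $4$-cycle. So $J_y<J_x$, and the $J$-orbit of each neighbour of $y$ is a single $P_0$-orbit. Thus $v$ acts on each neighbour of $y$ as some $c\in P_0$ with $c^2=1$. As $k\ge3$, two neighbours have the same $c$. Then $y^v=y^c$, contradicting $\lambda_y(v)\ne0$. Hence all $J_x$ are equal, and so trivial. But then $|W|\le2$ and $O$ centralizes $J$, which is false.

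So commutation defines a nonzero alternating form on $W$. Each $\ker\lambda_x/P_0$ is totally isotropic of codimension at most $1$. It is therefore a hyperplane containing the radical, and the radical has codimension $2$. Hence $|W|=4$. Now $O$ permutes the three nontrivial cosets of $P_0$ in $J$ transitively, so $|O:M|=3$, and each of these cosets contains exactly two involutions.

The six involutions generate an $H$-invariant central product of $D_8$ and $\Z_4$. Its orbits have length $8$ and are not contained in $P_0$-orbits. Since every $2$-subgroup of $H$ of order less than $2^e$ lies in $P_0$, we get $e=3$. For the same reason the blocks have size $8$, so they are the $J$-orbits. Also $H$ is a Singer group, by Lemma~\ref{lines}.

The map $\lambda_x$ depends only on the class of $x$, and it is not the same for all $x$. Choose incident $\alpha,\ell$ with $\lambda_\alpha\ne\lambda_\ell$. A line through $\alpha$ in the class of $\ell$ is fixed by one of the two involutions $w\in\ker\lambda_\ell\setminus P_0$, and so it joins $\alpha$ to $\alpha^w\ne\alpha$. There are thus at most two such lines, and $\ell^{J_\alpha}$ consists of two of them.
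\end{proof}

\begin{thm}\label{oddpart}
With the above notation, $O=O'$.
\end{thm}

\begin{proof}
If $O$ centralizes $R$, then $O\le F(\Gamma)$ by Lemma~\ref{comp}, and $O=M=O'$. Suppose that it does not, and take $q,\alpha,\ell$ from Lemma~\ref{special}. Then $O$ is regular on the blocks of points and on the blocks of lines, and there are $q$ classes of each kind. Let $O_q$ be the Sylow $q$-subgroup of $O$, and $B$ its subgroup of order $q$.

If $O_q$ is a Sylow subgroup of $C_\Gamma(M)$, then $O=O_qM$ is conjugate to $O'$. So $O\trianglelefteq\Gamma$ by \eqref{min}, and $O$ centralizes $R$, a contradiction. Hence $O_q$ has index $q$ in some $q$-subgroup of $C_\Gamma(M)$. This subgroup has an orbit on $\Omega$ of length $|O_q|$, so it contains an element $\mu$ of order $q$ fixing a point. Conjugating by $H$, we may assume that $\mu$ fixes $\alpha$. The element $\mu$ normalizes $O$, centralizes $B$, and fixes all classes of points. By Lemma~\ref{aff} it fixes each $B$-orbit of blocks.

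Suppose that $\mu$ moves a class of lines. Then $B\not\le M$, so $\mu$ centralizes $O=M\times B$, and it acts on the blocks of lines as a generator of $B$. The blocks containing a line through $\alpha$ thus form a union of $B$-orbits, each of which meets the class of $\ell$. By Lemma~\ref{special} there is only one such orbit, and $k=q(q-1)$. Connectivity gives $O=B$. So $(n,k)=(24,6)$ or $(320,20)$, contrary to $n\ge k(k-1)+1$.

Thus $\mu$ fixes all classes. Let $\Delta$ be any block, and choose $b\in B$ such that $\mu b$ fixes $\Delta$. Then $b$ fixes a class, so $b\in M$, and $\mu b$ fixes all classes. By Lemma~\ref{special} and the action of $O$, there is a class whose edges to $\Delta$ all start in one block $\Delta'$ and form a $(q-1)$-regular graph on $\Delta\cup\Delta'$. This graph is $\mu b$-invariant, and $R$ permutes its components transitively. The number of vertices of $\Delta$ in a component is therefore a power of $2$, and it is at least $(q-1)(q-2)+1$, as there are no $4$-cycles. So there are fewer than $q$ components. The $q$-element $\mu b$ fixes each component, and a vertex in each. As the valency is less than $q$, it fixes $\Delta$ pointwise.

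We conclude that $\mu$ fixes every $B$-orbit of vertices. Lemma~\ref{gauge} gives $\mu=1$, a contradiction.
\end{proof}

After a further conjugation we may assume that $\Gamma=O\rtimes Q$, where $Q$ is a $2$-group containing $P$ and $P'$. We deal next with the configurations of cosets.

\begin{lem}\label{coset}
Theorem~\ref{main2} holds if $H$ or $K$ is as in Lemma~\ref{lines}(ii).
\end{lem}

\begin{proof}
Say $H$ is as in Lemma~\ref{lines}(ii). Then $\Gamma=Q$, and $G$ is of type (a). We write $H=\Omega$ additively.

\smallskip
\emph{Case 1: the Sylow $2$-subgroup of $G$ is $\Z_{2^e}^3$ with $e\ge2$.} There are at most seven involutions, so $k=4$, and at most one $L_i$ is noncyclic. If $|2H|=4$, then three of the $L_i$ contain the three involutions of $2H$, and the fourth cannot meet $2H$ trivially. So $H\cong\Z_4^3$, and we may take $L_i=\sg{e_i}$ for a basis $e_1,e_2,e_3$. After permuting the $e_i$ and changing signs, $L_4$ is one of
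$$
\sg{e_1+e_2+e_3},\quad\sg{e_1+e_2+2e_3},\quad\sg{2e_1+2e_2,\,2e_2+2e_3},\quad\sg{e_1+e_2}.
$$
The number of points $x$ for which $\{0,x\}$ is a side of a triangle of $X$ is $0$, $3$, $6$ and $9$, respectively. If $K$ were a Singer group, this number would be $12$, because $0$, $s_1-s_2$, $s_1-s_3$ is a triangle of $\dev(S)$ for all distinct $s_1,s_2,s_3\in S$. So $K$ is also as in Lemma~\ref{lines}(ii), with the same $L_4$ in the above list. An isomorphism $H\to K$ matching the four subgroups gives the required automorphism of $X$.

\smallskip
\emph{Case 2: $H$ and $K$ are elementary abelian.} Neither is a Singer group. Call the set of cosets of $L_i$ the $i$-th \emph{direction}. Suppose for the moment that $K$ permutes the directions. Let $\kappa_x\in K$ map $0$ to $x$, and put $g_x(y)=\kappa_x(y)+x$. Then $g_x\in Q$ fixes $0$ and permutes the directions as $\kappa_x$ does. For $a\in L_i$ and $b\in L_j$ with $i\ne j$, the point $y+a+b$ is the intersection of $y+a+L_j$ and $y+b+L_i$. By induction,
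\begin{equation}\label{add}
g_x(a_1+\dots+a_k)=g_x(a_1)+\dots+g_x(a_k)\qquad(a_i\in L_i).
\end{equation}
Since $K$ is abelian, $g_w(a)+a=g_a(w)+w$. Hence, for $w\in L_i$ and $a\in L_j$ with $i\ne j$:
\begin{equation}\label{fix}
\text{if $\kappa_w$ fixes direction $j$ and $\kappa_a$ fixes direction $i$, then $g_w(a)=a$.}
\end{equation}

We claim that $K$ fixes every direction. The stabilizers $K_i=\{\kappa_w:w\in L_i\}$ of the lines $L_i$ generate $K$. So otherwise some $u\in L_i$ has $g_u(L_j)=L_{j'}\ne L_j$. Put
$$
A=\{a\in L_j:\kappa_a\text{ fixes direction }i\},\qquad B=\{w\in L_i:\kappa_w\text{ fixes direction }j\}.
$$
Since $|K_j|=k$ and the $K_j$-orbit of direction $i$ has length less than $k$, we have $|A|\ge2$. Also $|B|<k$.

For $a\in A$ let $b=g_u(a)\in L_{j'}$ and $\varphi(a)=a+b=g_a(u)+u\in L_i$. The map $\varphi$ is injective because $L_j\cap L_{j'}=0$. As $b$ lies on $a+L_i=\kappa_a(L_i)$, we have $\kappa_b=\kappa_a\kappa_w$ with $w\in L_i$. Now $\kappa_b$ fixes direction $j'$, and hence direction $j$, since $K$ is abelian. So $w\in B$, and \eqref{fix} gives $b=a+w$. Thus $\varphi$ maps $A$ into $B$. From $\kappa_u^2=1$ and \eqref{add} we get $g_u(b)=a$, so $g_u$ fixes $\varphi(a)$.

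In particular $A\ne L_j$; choose $a'\in L_j\setminus A$. By symmetry, $\psi(w)=w+g_{a'}(w)$ is an injection $B\to A$ whose image is fixed pointwise by $g_{a'}$. So $\varphi$ and $\psi$ are bijections. Let $w,w'\in B$, and write $w=a+b$ as above. By \eqref{fix}, $g_{w'}$ fixes both $a$ and $b$, so $w+w'=\kappa_{w'}(w)\in B$. Thus $B$ is a subgroup of $H$, and similarly so is $A$. On $A\oplus B$ we have
$$
g_u(a+w)=a+(w+\varphi(a)),\qquad g_{a'}(a+w)=(a+\psi(w))+w.
$$
So the $2$-group $\sg{g_u,g_{a'}}$ has exactly one fixed point on a set of even size. This contradiction proves the claim.

Now drop the assumption on $K$. Each point-regular elementary abelian subgroup of $Q$ partitions $\B$ into $k$ orbits. To each such partition attach the group of elements of $Q$ fixing all its parts. If there were two different partitions, Lemma~\ref{pair} would give two of them such that a regular subgroup belonging to one permutes the parts of the other. By the claim this is impossible. So $K$ does fix every direction.

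By \eqref{add} and \eqref{fix}, for $w\in L_i$ the map $g_w$ fixes $\sum_{j\ne i}L_j$ pointwise. Hence $\kappa_{a_1}\cdots\kappa_{a_k}$ maps $0$ to $\sum a_i$, and $w\mapsto\kappa_w$ is a homomorphism on $N_i=L_i\cap\sum_{j\ne i}L_j$. Extend this homomorphism to an isomorphism $\theta_i:L_i\to K_i$. If $\sum a_i=0$, then $a_i\in N_i$ for all $i$, and $\prod\theta_i(a_i)=1$. So the $\theta_i$ define an isomorphism $H\to K$ taking each $L_i$ to $K_i$. It gives an automorphism of $X$ conjugating $H$ to $K$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main2}.}
By Lemma~\ref{coset} we may assume that neither group is as in Lemma~\ref{lines}(ii), and we may assume that $P\ne P'$. We shall show that $X\cong\A(4)$ or $\A(8)$, with $H$ and $K$ as in Lemma~\ref{plane}; that lemma then finishes the proof. For this purpose we may, by Lemma~\ref{pair}, replace $P$ and $P'$ by two distinct $Q$-conjugates of $P$ or $P'$ which normalize each other.

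Choose a point $\alpha$ whose $Q$-orbit has length $|P|$, and use it to identify $\Omega$ with $H$. Put $D=P\cap P'$ and $L=(PP')_\alpha$. Then $L\cong P'/D$ is a nontrivial group of automorphisms of $H$ preserving $X$. As $[P,P']\le D$, an element $x^{-1}x'\in L$, with $x\in P$ and $x'\in P'$, acts on $P/D$ as conjugation by $x^{-1}$.

\smallskip
\emph{Case 1: $G$ is of type (c) and $H$ is nonabelian.} Then $K\cong H$, and generators of $P$ and $P'$ act on $O$ in the same way. The group $PP'/D$ is abelian, so $P$ and $P'$ induce the same cyclic group on the $D$-orbits in $\alpha^Q$. Hence, for $x^{-1}x'\in L$, the element $x$ generates $P$ if and only if $x'$ generates $P'$. So $L$ centralizes $O$, as well as $D$ and $P/D$. It follows that $D\ne1$, so $H$ is a Singer group, and $D\le Z(H)$. For an involution $l\in L$, the map $\lambda$ of Lemma~\ref{cent} takes at most two values. This contradicts $k\ge3$.

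\smallskip
\emph{Case 2: $H$ and $K$ are abelian.} We use the description of abelian regular subgroups by commutative rings (cf.\ \cite{CDS}). Write $H$ additively, and put $C=O\times D$ and $V=H/C$. The element of $K$ taking $0$ to $a$ has the form $x\mapsto a+l_a(x)$, where $l_a\in L$ and $l_a(x)=x+a\cdot x$ with $a\cdot x\in C$. Since $K$ is abelian, $a\cdot x$ is a symmetric biadditive map $V\times V\to C$, and $a\mapsto l_a$ is an isomorphism $V\to L$.

Let $X=\dev(S)$ with $0\in S$, and write $l_a(S)=S+t_a$. Then
\begin{equation}\label{coc}
t_{a+b}=t_a+t_b+a\cdot t_b.
\end{equation}
By Lemma~\ref{cent}, $\tau(a)=t_a+C$ defines an automorphism $\tau$ of $V$, and by \eqref{coc}, $a\cdot\tau(b)=\tau(a)\cdot b$. The elements $-t_a$ lie in $S$ and represent all cosets of $C$. For $a\ne0$ the map $s\mapsto a\cdot s$ is injective on $S$. So $S=\{-t_a:a\in V\}$, and $x\mapsto a\cdot x$ is injective on $V$. Taking $a$ of order $2$ shows that $V$ is elementary abelian. Then $2t_a=-a\cdot\tau(a)$, so $t_a$ has order $4$ for $a\ne0$. Thus $H=\sg S$ is a $2$-group of exponent $4$. Its rank is therefore at most $3$, and $k=|V|\in\{4,8\}$.

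As $K$ is transitive on lines, $\tau+1$ is also bijective. So $\tau$ has no eigenvalue in $\F_2$, and $V$ is one-dimensional over the field $\F_2[\tau]\cong\F_k$. Fix $v\ne0$ in $V$. Then $(fv)\cdot(gv)=v\cdot(fgv)$ for $f,g\in\F_k$. By \eqref{coc} the products generate $C$, so $C=v\cdot V$. Give the point $s+c$, where $s\in S$ and $c\in C$, the coordinates $(s+C,c)$. The lines $l_a(S)+c$ become the sets $\{(x,a\cdot x+c):x\in V\}$. Hence $X\cong\A(k)$.

\smallskip
\emph{Case 3: $P\cong P'\cong Q_8$, or $P$ and $P'$ embed in $U$ and have order at least $16$.} By (U1) this is the only case left. Both $H$ and $K$ are Singer groups; let $X=\dev(S)$ with $1\in S$. Put $I=\Phi(P)$, and let $L_0$ be the kernel of $L$ on $P/I$. It centralizes $I$, which is generated by squares.

Suppose that $1\ne l\in L_0$, and apply Lemma~\ref{cent} to the central subgroup $I$. Since $l^2=1$, we have $tt^l=1$, so $t\in P$ and $\lambda(t)=t^2\ne1$. The permutation $\pi$ is a fixed-point-free involution, and $k\le|\lambda(H)|\le|I|$. Hence $k=|I|=4$ and $\lambda(H)=I$. Write $S=\{1,t^{-1},y,\pi(y)\}$. Since $S$ generates $H$, the group $P/I\cong H/OI$ is generated by the images of $t$ and $y$, and $|P|=16$. Also $|L_0|\le4$, because $L_0$ is semiregular on $S$.

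Injectivity of $\lambda$ on $S$ gives $\lambda(y)\notin\sg{t^2}$. Comparing the quotients $\pi(s)s^{-1}$ for $s=1,t^{-1},y$ gives $\lambda(y)[t,y]\notin\sg{t^2}$. So $[t,y]\in\sg{t^2}$. As $\Phi(P)=I$, both $w^2$ and $\lambda(w)$ lie outside $\sg{t^2}$ for $w\in P\setminus\sg tI$. Therefore
\begin{equation}\label{sq}
(wl)^2=w^2\lambda(w)\in\sg{t^2}\quad\text{for }w\in P\setminus\sg tI,\qquad\text{and}\qquad(tl)^2=1.
\end{equation}

Assume that $I\not\le D$. Then $D$ is cyclic of order at most $4$, and trivial if $P\cong Q_8$. Comparing $|L|=|P:D|$ with (U2), we see that $L_0\ne1$, so $|P|=16$. If $|D|\le2$, then $L=L_0$ has order at least $8$, which is impossible. If $|D|=4$, then $P/D$ is abelian, so $\lambda(H)\le D$, contradicting $\lambda(H)=I$.

Thus $I\le D$, so $I=\Phi(P')$, and $L$ is elementary abelian. Suppose that $L=\sg l$ has order $2$. Then $P'=D\cup(P\setminus D)l$. Since $P/I$ and $P'/I$ are elementary abelian, $l$ centralizes $D/I$, and $ww^l\in I$ for $w\in P\setminus D$. So $l\in L_0$. As all involutions of $P'$ lie in $I$, \eqref{sq} shows that $D=\sg tI$, and then that all squares in $P'$ lie in $\sg{t^2}$. This contradicts $\Phi(P')=I$.

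So $|L|\ge4$, and $L_0\ne1$ by (U2). Then $|P|=16$ and $D=I$, so $L=L_0$ is regular on $S$. Hence $S\subseteq P$, and $O=1$. The $16$ lines and the four cosets of $I$ form an affine plane of order $4$, and so $X\cong\A(4)$. \hfill$\square$

\section{The proof of Theorem~\ref{main}}

From now on, ``CI-group'' refers to balanced configurations. A Cayley configuration $X$ of a subgroup $H\le G$ gives a Cayley configuration $X^G$ of $G$, whose lines are the right translates of the lines of $X$. Every Cayley configuration of $G$ arises in this way from its component containing $1$.

\begin{lem}\label{suff}
The groups in (a)--(d) are CI-groups.
\end{lem}

\begin{proof}
Let $G$ be in (a)--(c), and let $X^G\cong Y^G$, where $X$ and $Y$ are connected Cayley configurations of $H,K\le G$. Then $X\cong Y$. By Theorem~\ref{main2}, some isomorphism $X\to Y$ conjugates the right translations of $H$ to those of $K$. We may assume that it fixes $1$, and then it is a group isomorphism $H\to K$. By homogeneity it extends to an automorphism of $G$, which maps $X^G$ to $Y^G$.

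Let $G=\dih(A)$ be as in (d). Automorphisms of $A$ extend to $G$, so it suffices to show that each line of a Cayley configuration of $G$ lies in a coset of $A$. Suppose that a line $\ell$ does not. For $x\in\ell\cap A$ and $y\in\ell\setminus A$, the involution $x^{-1}y$ interchanges $x$ and $y$, so it fixes $\ell$. Hence $\ell$ is an orbit of its stabilizer, and no orbit of lines is regular. A line inside a coset of $A$ then has a nontrivial stabilizer contained in $A$, and it too is an orbit of its stabilizer, as in Lemma~\ref{lines}. So $G$ has $k$ subgroups of order $k$ with pairwise trivial intersections. Since $G$ has at most one subgroup of each odd prime order, $k$ is a power of $2$. Each of these $k\ge4$ subgroups contains an involution of $A$, but $A$ has at most three.
\end{proof}

For the rest of the section, $G$ is a finite CI-group. Two subgroups or elements are \emph{fused} if they are conjugate under $\aut G$. Applying the CI-property to configurations of the form $X^G$ gives two principles.
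\begin{enumerate}[(P1)]
\item If $H,K\le\aut X$ are regular on points and both embed in $G$, then the same orders of line stabilizers occur in $H$ and in $K$. If $X$ is connected, then $H\cong K$.
\item Let $X$ be a connected Cayley configuration of $H\le G$, and let $\varphi:H\to K\le G$ be an isomorphism. Then $\gamma\varphi$ extends to an automorphism of $G$ for some $\gamma\in\aut H$ preserving $X$.
\end{enumerate}
If $H$ is abelian and $X=\dev(S)$, such automorphisms $\gamma$ correspond to the affine maps preserving $S$, and they form a subgroup of ${\rm Sym}(S)$.

\begin{lem}\label{forb}
\begin{enumerate}[(i)]
\item Cyclic subgroups of $G$ of the same order $j\ge7$ are fused. Elements of the same order $j\ge9$ are fused.
\item The Sylow subgroups of $G$ of odd order are cyclic.
\item $G$ does not contain both members of any of the pairs $(\Z_4^2,\Z_2^4)$, $(\Z_8,Q_8)$, $(\Z_{24},\Z_3\times D_8)$ and $(\Z_p\times D_{2q},\Z_q\times D_{2p})$, where $p\ne q$ are odd primes.
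\item If $b\in G$ has order at least $3$ and inverts an element of odd prime order $p$, then $G$ has no element of order $p|b|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply (P2) to the Sidon set $\{0,1,3\}\subset\Z_j$. An affine map taking $(0,1,3)$ to $(a,b,c)$ satisfies $c-a=3(b-a)$. For a nontrivial permutation of $\{0,1,3\}$ this forces $j$ to divide $3$, $5$, $7$ or $8$.

The remaining parts follow from (P1). The groups $T_0$ and $T_{\rm id}$ of $\A(p)$ are both isomorphic to $\Z_p^2$ for odd $p$, which gives (ii). For $\A(4)$ they are $\Z_2^4$ and $\Z_4^2$. The nonzero vectors of $\F_3^2$ and the lines missing $0$ form a connected configuration, on which ${\rm GL}(2,3)$ has regular subgroups $\Z_8$ and $Q_8$.

Each group $H=\sg{a,b}$ in the table below has an automorphism $\sigma$ inverting $a$ and fixing $b$. The set $S=\{a,a^{-1},b\}$ is a $\sigma$-invariant Sidon set, and $\dev(S)$ is connected. So $K=H_0\cup(H\setminus H_0)\sigma$ is a second point-regular group of automorphisms.
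$$
\begin{array}{c|c|c|c|c}
H&|a|&|b|&H_0&K\\\hline
\Z_8\times\Z_3&8&3&\sg{a^2,b}&D_8\times\Z_3\\
\Z_p\times D_{2q}&pq&2&\sg a&\Z_q\times D_{2p}\\
\Z_p\times\Z_{2j}\ (j\ge2)&p&2j&\sg{a,b^2}&\Z_p\rtimes\Z_{2j}
\end{array}
$$
This completes (iii). It also gives (iv), where $|b|$ is even, and prime to $p$ by (ii).
\end{proof}

\begin{lem}\label{compl}
We have $G=O\rtimes P$, where $O$ is cyclic of odd order and $P$ is a $2$-group. No element of order $4$ acts faithfully on a subgroup of $O$ of prime order.
\end{lem}

\begin{proof}
Suppose that an element $x$ normalizes a $p$-subgroup $N$ and induces on it an automorphism $\sigma$ of order $k$. Assume that either $k\ne p$ is an odd prime and $x$ is a $k$-element, or $|x|=k=4$ and $|N|=p$. Choose $v\in N$ with $v^\sigma\ne v$. For $0<d<k$, the $k$ elements $v^{\sigma^{i+d}}(v^{\sigma^i})^{-1}$ are distinct. This is clear if $k=4$. If $k$ is prime and $w=v^{\sigma^d}v^{-1}$ were fixed by $\sigma$, then $v=v^{\sigma^{dk}}=w^kv$, and so $w=1$. Thus, for an element $z$ of order $k$,
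$$
S_\pm=\{v^{\sigma^i}z^{\pm i}:0\le i<k\}
$$
are Sidon sets in $N\times\sg z$ (compare \cite{Ru}). They satisfy $S_\pm^\sigma=S_\pm z^{\mp1}$.

Let $|x|=k$. The groups $N\sg{\sigma z}$ and $N\sg{\sigma z^{-1}}$ are regular on the points of $\dev(S_+)$, and both are isomorphic to $N\sg x$. In the first, the line $S_+$ has a stabilizer of order $k$. In the second, $\sigma z^{-1}$ acts on the $N$-orbits of lines as $z^{-2}$, so all line stabilizers have order at most $2$. This contradicts (P1).

So $k$ is prime and $|x|=kj$ with $k\mid j$. Take $z=x^j$. Then $xS_\pm=S_\pm x^{1\pm j}$. The configurations $\dev(S_\pm)^G$ are isomorphic, so some $\alpha\in\aut G$ maps $S_+$ to a right translate of $S_-$. The elements $g\in G$ with $gS_-=S_-\delta(g)$ for some $\delta(g)\in G$ form a subgroup, on which $\delta$ is a homomorphism. This subgroup contains $x$ and $y=x^\alpha$, and $\delta(y)$ is conjugate to $y^{1+j}$. Its Sylow $k$-subgroups are cyclic, so $\sg y$ is conjugate in it to $\sg x$. Hence $\delta(y)$ is also conjugate to $y^{1-j}$. Thus $N_G(\sg y)$ induces an automorphism of order $k$ on $\sg y$. This is impossible, since the Sylow $k$-subgroups of $G$ are abelian.

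Therefore an element of odd order prime to $p$ centralizes each $p$-subgroup that it normalizes. By Frobenius' normal complement theorem, $G$ has a normal $2$-complement $O$, and $O$ is nilpotent. It is cyclic by Lemma~\ref{forb}(ii).
\end{proof}

Automorphisms of $G$ act on $P\cong G/O$, and they act trivially on $G/C_G(B)$ for every $B\le O$. Put $P_0=C_P(O)$.

\begin{lem}\label{char}
Either $P_0=P$, or $|P:P_0|=2$ and $O=\Z_u\times\Z_m$, where the elements of $P\setminus P_0$ centralize $\Z_u$ and invert $\Z_m\ne1$.
\end{lem}

\begin{proof}
For a prime $p$ dividing $|O|$, let $a_p\in O$ have order $p$. Suppose that $x\in P$ induces an automorphism of order $4$ on $\sg{a_p}$, so that $p\ge5$. By Lemma~\ref{compl}, $|x|\ne4$. If $|x|\ge16$, then $x$ is fused with $x^{-1}$, which acts differently on $\sg{a_p}$. So $|x|=8$, and $y=x^2$ inverts $a_p$. By Lemma~\ref{forb}(iv), $C=C_P(a_p)$ is elementary abelian. Its involutions are fused, by Lemma~\ref{forb}(i) applied to elements of order $2p$. Since $C\trianglelefteq P$, it follows that $C\le Z(P)$. Any automorphism of $G$ maps $x$ into $xC$ modulo $O$, so it fixes $y$ modulo $O$.

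On the other hand, the Sidon sets $\{a_p,a_p^{-1},y^{\pm1}\}$ give isomorphic connected configurations of $\sg{a_p,y}$. Modulo $\sg{a_p}$ they become the multisets $\{0,0,\pm1\}$ in $\Z_4$, which are not translates of each other. So some automorphism of $G$ inverts $y$ modulo $O$, a contradiction. Thus $P$ acts on each Sylow $p$-subgroup of $O$ through a character $\chi_p:P\to\{\pm1\}$.

Suppose that $\chi_p\ne\chi_q$ are both nontrivial. Choose $b\in\ker\chi_p\setminus\ker\chi_q$ and $b'\in\ker\chi_q\setminus\ker\chi_p$. Lemma~\ref{forb}(iv), applied to $a_pb$ and $a_q$, shows that $\ker\chi_p\cap\ker\chi_q$ has no element of order $|b|$. It contains $b^2$, so its exponent is $|b|/2$. By symmetry $|b|=|b'|$. If $|b|\ge4$, then $b$ and $a_qb'$ contradict Lemma~\ref{forb}(iv). If $|b|=2$, the last pair in Lemma~\ref{forb}(iii) occurs.
\end{proof}

We shall use the following theorem of Li and Zhu \cite[Theorem~1.1]{LZ}, which completes work of Higman, Shaw, Gross, Bryukhanova and Wilkens.
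\begin{quote}
$(*)$ A finite $2$-group whose automorphism group is transitive on its involutions is homocyclic, generalized quaternion, or a Suzuki $2$-group with solvable automorphism group.
\end{quote}
By Higman \cite{Hi}, Suzuki $2$-groups have exponent $4$, their involutions are central, and $U$ is the only one with exactly three involutions.

\begin{lem}\label{rank}
If $P$ contains $\Z_2^4$, then $G\cong O\times\Z_2^r$.
\end{lem}

\begin{proof}
Let $\Z_2^4\cong E\le P$. There are $280$ sets of four subgroups of $E$ of order $4$ with pairwise trivial intersections, and ${\rm GL}(4,2)$ is transitive on them. Their cosets form isomorphic connected configurations. So the group induced on $E$ by its stabilizer in $\aut G$ has order divisible by $35$. This group is nonsolvable, by Hall's theorem, since ${\rm GL}(4,2)$ has no element of order $35$. Its orbits on involutions have lengths divisible by $5$ and congruent to $0$ or $1$ modulo $7$, so it is transitive on them.

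Choosing $E$ to meet $Z(P)$ nontrivially, we get $E\le Z(P)$. Any involution of $P$ lies in a subgroup $\Z_2^4$ meeting $E$ nontrivially, so all involutions of $P$ are fused. By $(*)$, $P$ is homocyclic, and by Lemma~\ref{forb}(iii) it is elementary abelian. Its involutions all act on $O$ in the same way, and hence trivially.
\end{proof}

\begin{lem}\label{large}
Suppose that $P$ does not contain $\Z_2^4$ and that $|P|>2^{96}$. Then $P=C$ or $P=\dih(C)$, where $C$ is homocyclic of exponent at least $32$.
\end{lem}

\begin{proof}
A maximal normal abelian subgroup $A$ of $P$ is self-centralizing and has rank at most $3$, so $|P|\le|A|^4$. Hence $A$ has an element of order $2^9$. By Lemma~\ref{forb}(i), every element of $P$ of order $2^9$ lies in a normal abelian subgroup, and every element of order $8$, $16$ or $32$ is a power of such an element. Two elements $x,y$ of order $2^9$ generate a group of class at most $2$, so $[x^{32},y^{16}]=[x,y]^{2^9}=1$. Thus the subgroup $B$ generated by the elements of order $16$ is abelian, and $C=C_P(B)$ contains an element of order $32$.

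Each element of order $8$ in $B$ is a square in $B$, so $B$ is homocyclic. If $t\in C$ is an involution and $x$ has order $16$, then $xt$ has order $16$, and so $t\in B$. Therefore all involutions of $C$ are fused. As $C$ is characteristic in $P$ and has a central element of order $16$, $(*)$ shows that $C\cong\Z_{2^f}^r$, with $f\ge5$ and $r\le3$. We regard $P/C$ as a subgroup of ${\rm GL}(r,\Z_{2^f})$. It acts faithfully on $B$, so it has no nonidentity element congruent to $1$ modulo $2^{f-1}$.

We claim that $P/C$ consists of scalars. Let $r\ge2$, and let $e_1,\dots,e_r$ be a basis of $C$. The only triple in the Sidon set $\{0,e_1,3e_1,e_2,\dots,e_r\}$ whose differences generate a cyclic group is $\{0,e_1,3e_1\}$. So an affine map preserving this set can only permute $e_2,\dots,e_r$. By (P2), the group induced on $C$ by its stabilizer in $\aut G$ has index at most $r-1$ in ${\rm GL}(r,\Z_{2^f})$. It therefore contains all elementary matrices, and these normalize $P/C$. Suppose that $g\in P/C$ is not scalar, and write $g=c+2^aN$, where $c$ is scalar, $a<f$, and $N$ is not scalar modulo $2$. Choose a matrix unit $E_{ij}$, $i\ne j$, not commuting with $N$ modulo $2$. The commutator of $g$ and $1+2^{f-1-a}E_{ij}$ is nontrivial and congruent to $1$ modulo $2^{f-1}$, a contradiction.

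So $P/C$ is a group of scalars not containing $1+2^{f-1}$. If it is nontrivial, it has order $2$ and is generated by $-1$ or $-1+2^{f-1}$. For $y\in P\setminus C$ we then have $y^4=1$. If $y^2\ne1$, then $y$ and an element of $C$ with square $y^2$ generate $Q_8$, contrary to Lemma~\ref{forb}(iii). So all elements of $P\setminus C$ are involutions, and $P=\dih(C)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
By Lemmas~\ref{suff} and~\ref{compl}, it remains to identify $G$ when $|O|\ge5$ or $|P|>2^{96}$. By Lemma~\ref{rank} we may assume that $P$ does not contain $\Z_2^4$.

Assume first that $|O|\ge5$, and let $O=\sg a$. Applying Lemma~\ref{forb}(i) to the elements $ax$ with $x\in P_0$, we see that elements of $P_0$ of the same order are fused. In particular the involutions of $P_0$ are central in $P$, and $(*)$ applies to $P_0$.

Suppose that $P_0$ contains $\sg{z_1,z_2,z_3}\cong\Z_2^3$. Then $S=\{1,z_1a,z_2a^2,z_3a^3\}$ is a Sidon set generating $O\times\Z_2^3$. An affine map preserving $S$ is determined by its linear part on $O$. So these maps form an abelian subgroup of $S_4$, of order at most $4$. By (P2), the automorphisms of $G$ induce on $\Z_2^3$ a subgroup of index at most $4$ in ${\rm GL}(3,2)$, that is, the whole group. So $\aut P_0$ is nonsolvable in this case. By $(*)$ and Lemma~\ref{forb}(iii), it follows that $P_0$ is homocyclic of rank at most $3$, or $Q_8$, or $U$. If $P=P_0$, then $G$ is in (a) or (b).

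Let $P\ne P_0$, with $u$ and $m$ as in Lemma~\ref{char}. If $P_0=1$, then $G$ is in (c), so let $P_0$ have exponent $2^f>1$. Suppose that some $b\in P\setminus P_0$ has order $2^{f+1}$. By fusion, every element of $P_0$ of order $2^f$ is the square of an element of $P\setminus P_0$. There are at least $|P_0|/2$ elements of that order. There are at most $|P_0|/|\Omega_1(P_0)|$ such squares, because $\Omega_1(P_0)$ is central. So $P_0$ has a unique involution. It is not $Q_8$, which has six elements of order $4$. Hence $P_0$ is cyclic, $P=\sg b$, and $G$ is in (c).

Otherwise every $b\in P\setminus P_0$ has order at most $2^f$. Lemma~\ref{forb}(iv), applied to the product of $b$ and a generator of $\Z_u$, gives $u=1$ and $|b|=2$. So $P_0$ is abelian and $G=\dih(O\times P_0)$. The rank of $P_0$ is at most $2$, since $P$ does not contain $\Z_2^4$. Thus $G$ is in (d).

Assume finally that $|O|\le3$ and $|P|>2^{96}$, and take $C$ from Lemma~\ref{large}. Its rank is at most $3$, and at most $2$ if $P=\dih(C)$. If $O=1$, then $G$ is in (a) or (d). Let $|O|=3$. If $P=C=P_0$, then $G$ is in (a). If $P=C\ne P_0$, then $P\setminus P_0$ contains an element of maximal order, so $P_0$ contains none, by Lemma~\ref{forb}(iv). Hence $P$ is cyclic and $G$ is in (c). If $P=\dih(C)$, then $P_0\ge C^2$, so $G$ contains $\Z_{24}$. By Lemma~\ref{forb}(iii), $P_0$ does not contain $D_8$. Therefore $P_0=C$, and $G=\dih(O\times C)$ is in (d). \hfill$\square$

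\medskip

We have not tried to reduce the bound $2^{96}$, but some restriction on the order is necessary. For example, $\Z_8\times\Z_2$ is not in (a)--(d), yet it is a CI-group. Indeed, Theorem~\ref{main2} applies to its subgroups, with $G=\Z_8^2$. Its only proper subgroups carrying a balanced configuration are its two cyclic subgroups of order $8$, and every isomorphism between subgroups of this type extends to the whole group. What remains of the problem in \cite{KKMM} is therefore a finite question.

\begin{prob}
List the CI-groups for balanced configurations, of order dividing $3\cdot2^{96}$, which do not belong to the families (a)--(d).
\end{prob}

\end{document}
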